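\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\newcommand{\lgt}{\lg^{(t)}}

\title{Lazy Directories: Stable In-Place Sorting with Linear Moves and Near-Entropy Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider an array of $n$ elements, and let $H$ be the smaller of two
entropies: that of the multiplicities of its values, and that of the
lengths of its ascending runs. We give a deterministic algorithm that
sorts the array stably, uses $O(1)$ extra space, and performs $O(n)$
element moves and at most $nH+O(n\lgt H)$ three-way element
comparisons. Here $\lgt$ is the logarithm iterated any fixed number $t$
of times. The running time is $O(n(1+H))$. For stable in-place sorting
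with $O(n)$ moves, the previous bound was $O(n\lg n)$ comparisons; we
obtain the optimal leading constant, and we replace $\lg n$ by $H$. The
in-place algorithms previously known to adapt to either entropy make
up to $\Theta(n\lg n)$ moves. To save comparisons, we keep a sample of
the elements physically ordered, so that it is searched without
decoding pointers. To save moves, we buffer insertions and update the
structure in bulks.
\end{abstract}

\section{Introduction}

A sorting algorithm is 1)~\emph{in-place} if it needs only $O(1)$ words
and $O(1)$ element cells besides the input array, and 2)~\emph{stable}
if equal elements keep their relative order. Munro and Raman
\cite{MR92} asked whether an algorithm with both properties can be
optimal in element comparisons and element moves at the same time.
Franceschini and Geffert \cite{FG05} achieved $O(n\lg n)$ comparisons
and $O(n)$ moves without stability, and Franceschini \cite{Fra07}
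achieved these bounds with stability.

For comparisons, however, $O(n\lg n)$ is a weak form of optimality. To
state the stronger forms, let $X$ be a sequence of length $s$. For an
element $x$ of $X$, let $\mu(x)$ be the number of elements equal to
$x$, and let $r(x)$ be the length of the \emph{run} (maximal
non-decreasing stretch) that contains $x$. Put
\[
V(X)=\sum_{x}\lg\frac{s}{\mu(x)},\qquad
R(X)=\sum_{x}\lg\frac{s}{r(x)}.
\]
For the input, write $H_v=V/n$, $H_r=R/n$, and
$H=\min\{H_v,H_r\}\le\lg n$. When space is not restricted, the
following three goals can be met.
\begin{description}
\item[Optimal leading constant:] $n\lg n+o(n\lg n)$ comparisons. The
  lower bound is $\lg n!$.
\item[Sensitivity to equal elements:] $nH_v+O(n)$ three-way
  comparisons. The lower bound is $\Omega(n(1+H_v))$ \cite{MS76}.
\item[Sensitivity to runs:] $nH_r+O(n)$ comparisons. For given run
  lengths, the lower bound is $nH_r-O(n)$ \cite{BN13,MW18}.
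\end{description}
Each goal has been pursued in little space, always at the price of
stability or of the linear bound on moves; see
Table~\ref{table:history}.

\begin{table}[tb]
\caption{\label{table:history}Worst-case bounds of some deterministic
  sorting algorithms. A dash means that stability is not part of the
  stated result, and $t$ is any constant.}
\medskip
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Source} & \textbf{Space} & \textbf{Stable} & \textbf{Comparisons} & \textbf{Moves}\\
\hline
\cite{FG05} & $O(1)$ & -- & $2n\lg n+o(n\lg n)$ & $O(n)$\\
\cite{GG11} & $O(1)$ & -- & $n\lg n+O(n\lg\lg n)$ & $O(n)$\\
\cite{XC26} & $O(1)$ & -- & $n\lg n+O(n\lgt n)$ & $O(n)$\\
\cite{Fra07} & $O(1)$ & yes & $O(n\lg n)$ & $O(n)$\\
\cite{KP94} & $O(1)$ & yes & $O(n(1+H_v))$ & $O(n(1+H_v))$\\
\cite{GGS26} with \cite{Par77} & $O(1)$ & yes & $O(n(1+H_r))$ & $O(n(1+H_r))$\\
\cite{MNW26} & $O(\sqrt{n\lg n})$ & yes & $nH_r+O(n)$ & $nH_r+O(n)$\\
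this paper & $O(1)$ & yes & $nH+O(n\lgt H)$ & $O(n)$\\
\hline
\end{tabular}
\end{table}

To our knowledge, the question of Munro and Raman has remained open in
all three stronger forms. No stable in-place algorithm with $O(n)$
moves was known to have the optimal leading constant. No in-place
algorithm with $O(n)$ moves, stable or not, was known to meet either
entropy bound on all inputs even within a constant factor. We attain
the leading terms of all three bounds with one algorithm. To cover
small arguments, $\lgt$ denotes the $t$-fold iterate of
$y\mapsto\lg(2+y)$.

\begin{theorem}\label{thm:main}
For every integer $t\ge1$, an array of $n$ elements can be sorted
deterministically, stably, and in-place with at most $nH+O(n\lgt H)$
three-way comparisons and $O(tn)$ moves, in $O(n(H+t))$ time. If only
two-way comparisons are available, $n\lg n+O(n\lgt n)$ comparisons and
$O(tn)$ moves suffice. The hidden constants do not depend on $t$.
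\end{theorem}

The algorithm need not know $H$. As special cases, $k$ sorted sequences
can be merged, and an array with $k$ distinct values can be sorted,
stably and in-place with $O(n)$ moves and $n\lg k+O(n\lgt k)$
comparisons, for every $k$. The in-place multiway merging of Geffert
and Gajdo\v{s} \cite{GG10} is not stable.

Two limitations should be stated. First, the constants are very large.
Second, with $O(n)$ moves the additive term is not $O(n)$. Xu and Chick
\cite{XC26} reach $n\lg n+O(n)$ comparisons and $O(n)$ moves by
randomization, and we do not decide whether this is possible
deterministically. We match their deterministic trade-off and add
stability and adaptivity to it.

Our distribution procedure resembles the strengthened lazy heap of Edelkamp, Elmasry,
and Katajainen \cite{EEK14}. There, additional order is maintained by
moving elements, so that no stored bits need to be consulted, and
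insertions wait in a polylogarithmic buffer until a bulk can pay for
the repair. Several of our
ingredients are borrowed. A growing sample kept in a sparse
array, with buckets that split, comes from \cite{FG05}. Encoding bits by
pairs of elements is due to Munro \cite{Mun86}. Internal workspaces go
back to Kronrod \cite{Kro69}, and workspaces of distinct elements are
standard in stable merging \cite{Par77}. Bookkeeping inside machine
words is used in \cite{KP92,KP99}, and searching by strides is due to
Hwang and Lin \cite{HL72}. Iterated logarithms arise in related
trade-offs in \cite{MP05,XC26}.

In Section~\ref{sec:short} we treat very short sequences. In
Section~\ref{sec:lazy} we describe a distribution procedure that is
stable and adapts to both entropies, provided that it is given some
bits and some elements whose order does not matter. In
Section~\ref{sec:final} we obtain these resources from the input at a
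total cost of $O(n)$.

\section{Short Sequences: Keeping the Order in a Word}
\label{sec:short}

We use a RAM with $\Theta(\lg n)$-bit words and the usual arithmetic
and bitwise instructions; the most significant bit of a word can then
be found in constant time \cite{FW93}. Elements can only be compared
and moved. By \emph{work} we mean a common bound on comparisons, moves,
and time. A \emph{stretch} is a contiguous part of the array. Put
$\ell=\lceil\lg n\rceil$ and $g=\lfloor\sqrt{\ell}\rfloor$. We assume
that $n$ exceeds a sufficiently large absolute constant, and we rely on
two published results.

\begin{fact}[\cite{KP92}]\label{fact:partition}
A stretch of length $m$ can be partitioned in-place by a constant-time
predicate, preserving the order within both parts, with $O(m)$ work.
\end{fact}

\begin{fact}[\cite{Par77}]\label{fact:merge}
Two adjacent sorted stretches of total length $m$ can be merged stably
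and in-place with $O(m)$ work. Hence $m$ elements can be sorted stably
and in-place with $O(m\lg m)$ work.
\end{fact}

Throughout, $\Phi$ stands for either $V$ or $R$. The algorithms do not
depend on this choice, and every bound is proved for both. Let
\[
\Psi(X)=|X|\cdot\lgt\bigl(\Phi(X)/|X|\bigr).
\]
On $[0,\infty)$ the function $\lgt$ is increasing, concave, at least
$1$, and of slope less than $1$. In particular, $\Psi(X)\ge|X|$.

Suppose that $X$, of length $s$, is partitioned into subsequences $X_i$
of lengths $s_i$. By a \emph{class} we mean the elements of one value
if $\Phi=V$, and a run if $\Phi=R$. Let a class of size $\mu$ have
$\mu_i$ elements in $X_i$. These lie in one class of $X_i$, so they
contribute at most $\mu_i\lg(s_i/\mu_i)$ to $\Phi(X_i)$. By the log-sum
inequality, $\sum_i\mu_i\lg(s_i/\mu_i)\le\mu\lg(s/\mu)$. Summing over
the classes gives the first inequality below, and Jensen's inequality
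then gives the second. Omitting subsequences only decreases the sums.

\begin{lemma}\label{lem:sum}
For disjoint subsequences $X_1,X_2,\ldots$ of $X$, we have
$\sum_i\Phi(X_i)\le\Phi(X)$ and $\sum_i\Psi(X_i)\le\Psi(X)$.
\end{lemma}

Now let $X$ be a stretch of length $s\le g$. An array of $O(g)$ numbers
of $O(\lg\ell)$ bits fits into $O(1)$ words, and an entry can be read,
written, or inserted in constant time. In such an array we list the
indices of the processed elements in non-decreasing order. Position $0$
stands for $-\infty$, and positions past the end stand for $+\infty$.

We process $X$ run by run. For a run of length $r$, found by looking
ahead, set $\sigma=\lceil s/r\rceil$ and $f=0$. For each element $x$ of
the run, increase $f$ by $\sigma$ as long as the element listed at
$f+\sigma$ is at most $x$. Unless the element listed at $f$ equals $x$,
perform a binary search strictly between $f$ and $f+\sigma$, stopping
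at equality. If an equal element is found, $x$ is listed just after it
and inherits its \emph{label}. Otherwise $x$ is listed where the search
ended and gets a new label. At the end, the list gives the order of the
labels. A counting sort of the indices by label yields the stable
permutation, which we apply by following its cycles.

During a run, $f$ is increased at most $r$ times, and each binary
search makes at most $\lg(s/r)+2$ comparisons. This gives $R(X)+O(s)$
comparisons in total. If $x$ is the $j$th occurrence of its value, the
$j-1$ earlier occurrences stay in the range of the binary search until
it stops. It therefore makes at most $\lg(s/j)+2$ comparisons. Since
\begin{equation}\label{eq:occ}
\sum_{j=1}^{\mu}\lg(s/j)\le\mu\lg(s/\mu)+2\mu,
\end{equation}
the total is also at most $V(X)+O(s)$.

\begin{lemma}\label{lem:word}
A stretch $X$ of length $s\le g$ can be sorted stably and in-place with
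$\Phi(X)+O(s)$ comparisons and $O(s)$ moves, in $O(\Phi(X)+s)$ time.
\end{lemma}

We also have to find pivots without disturbing runs. Take a stretch
whose length $B\le\ell^3$ is a power of two. View its elements as the
leaves of a tree of depth at most $7$ in which all nodes of a level
have the same degree, a power of two not exceeding $g$. Represent a
node by a median of the representatives of its children. This median is
found by linear-time selection \cite{BFPRT73} on a packed array of
indices. A depth-first evaluation needs $O(1)$ words, and each level at
most halves the fraction of the leaves known to lie on either side.

\begin{lemma}\label{lem:pivot}
In such a stretch, an element that is at least as large as $2^{-7}B$ of
the elements, and at least as small as $2^{-7}B$ of them, can be found
in $O(B)$ time with $O(1)$ words and no moves.
\end{lemma}

\section{Lazy Directories: Distributing in Bulks}
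\label{sec:lazy}

In this section we sort a stretch of length $m$ with the help of three
resources.
\begin{enumerate}
\item[1)] A \emph{slow memory} has $P=\lfloor n/\ell\rfloor$ bits.
  Reading a bit costs one comparison, and writing a bit costs $O(1)$
  work.
\item[2)] A \emph{workspace} is a separate stretch of $D$ cells, where
  $g\le D\le n^{1/4}$ and $m\le D^{25}$. Its elements, the
  \emph{fillers}, may be permuted. They are never compared. Moving an
  element to a free cell means swapping it with the filler there.
\item[3)] Let $w$ be the power of two with $\lg D\le w<2\lg D$. An
  \emph{inner sorter} stably sorts any stretch $Y$ of length at most
  $w^5$ with $\Phi(Y)+O(\Psi(Y))$ comparisons and $O(t|Y|)$ moves, in
  $O(\Phi(Y)+t|Y|)$ time.
\end{enumerate}
A position in the stretch or in the workspace takes $O(w)$ bits, so a
pointer in slow memory is read or written with $O(w)$ work. Note that
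$w\le\ell$, and that $w$ exceeds any given constant when $n$ is large.

Put $B=w^3$. We divide the stretch, except for its last $m\bmod B$
cells, and one half of the workspace into \emph{pages} of $B$ cells. A
\emph{queue} is a linked list of pages, all full except possibly the
first and the last. The links, the queue descriptors, and a list of
free pages are kept in slow memory. Opening a queue takes $O(w)$ work.
After that, appending, removing, or reading successive elements takes
$O(1)$ amortized work each. Initially, the whole stretch is made into
one queue. There will be $O(\sqrt D)$ queues at any time. They leave
only $O(\sqrt D\,B)=o(D)$ cells unused in their pages, so a free page
always exists.

A \emph{pass} consumes a queue $X$ of length $s>w^5$ and inserts its
elements into a \emph{lazy directory}. Let
$q=\max\{w^4,\lceil s/\sqrt D\rceil\}$; then $w\le s/q\le\sqrt D$. The
directory consists of \emph{splitters} $p_0=-\infty<p_1\le
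p_2\le\cdots$, which except for $p_0$ are elements of $X$, and two
queues $E_i$ and $G_i$ for each splitter. It obeys the following rules.
\begin{enumerate}
\item[1)] The elements of $E_i$ equal $p_i$. Those of $G_i$ are larger
  than $p_i$ and smaller than the next splitter, if there is one. The
  queue $G_i$ is a subsequence of $X$.
\item[2)] Between insertions, every one of these queues has at most $q$
  elements.
\item[3)] Every other inserted element waits in a buffer at its
  \emph{home}, defined below.
\item[4)] The occurrences of a value in
  $G_0,p_1,E_1,G_1,p_2,\ldots$, followed by its waiting occurrences
  from oldest to newest, are in their order of arrival.
\end{enumerate}

The splitters are stored in order in $2^h$ \emph{segments} of four
workspace cells each. A segment holds between one and four splitters in
its first cells, and this number is kept in slow memory. The first
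splitter of segment $j$ is its \emph{head} $e_j$. We let $e_j=+\infty$
for $j\ge2^h$. The \emph{plain search} for $x$ is the binary search on
the heads that starts at index $2^{h-1}$ and stops at equality. If no
head equals $x$, it continues to the last splitter that is at most $x$
in the segment reached. The cell where it ends is the home of $x$. A
frequent value will supply many splitters, so its search stops early.

Each cell has two buffers: one for the elements equal to its splitter,
and one for the larger elements. To \emph{flush} a buffer is to append
its elements, oldest first, to a queue. Larger elements go to the queue
$G_i$ of that splitter. Equal elements go to the queue $E_i$ of the
\emph{last} splitter with their value, which is found with $O(w)$ work.

A buffer is a cascade of arrays of sizes $b_1<\cdots<b_\tau=B$, where
$b_i$ is the least power of two that is at least $(\lg b_{i+1})^2$. We
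use $\tau=t+1$ arrays, or fewer if the size $64$ is reached earlier. The
arrays take less than $2B$ cells together. A binary counter in slow
memory holds the number of waiting elements. To add an element, we read
the lowest $\lg b_1$ bits, put the element into the next cell of the
first array, and increment the counter. When array $i<\tau$ becomes
full, we read the lowest $\lg b_{i+1}$ bits and append its contents to
array $i+1$. When the count reaches $B$, the buffer is flushed.

An increment changes $O(1)$ bits amortized, and
$\sum_i(\lg b_{i+1})/b_i\le\sum_i b_i^{-1/2}=O(1)$. Thus an element
costs $O(t)$ moves and $O(1)$ comparisons, apart from the first access
to the counter, which we call a \emph{slow read}. A flush costs $O(w)$
additional work. From $\lg b_i\le2\lg\lg b_{i+1}+1$ we get by induction
that $\lg b_i\le8\lg^{(\tau-i)}(\lg B)$. Hence a slow read takes
$O(\lgt(\lg w))$ comparisons and no moves.

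After an insertion we \emph{split} queues as long as one of them has
more than $q$ elements. Such queues are noted in a list in slow memory
when they arise, and pointers in both directions connect the queues
with their cells. A split of $E_i$ or $G_i$ creates one splitter
directly after $p_i$, in three steps.

\emph{Step} 1. We find room by the method of Itai, Konheim, and Rodeh
\cite{IKR81}. A \emph{window} of height $a$ is an aligned group of
$2^a$ segments. It is \emph{overfull} if it has more than $(4-2a/h)2^a$
splitters (more than two if $h=0$). Counting the future splitter in the
segment of $p_i$, we choose the smallest window around this segment
that is not overfull. If there is none, we choose the whole directory
and will double the number of segments. All buffers in the chosen
window are flushed.

\emph{Step} 2. We divide the queue. For $E_i$, the middle element
becomes the new splitter. The elements after it form its queue of equal
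elements, and it takes over $G_i$. For $G_i$, we apply
Lemma~\ref{lem:pivot} to every full page, mergesort the addresses of
the results in slow memory, and take their median as the pivot. We then
scan $G_i$. The smaller elements form the new $G_i$, and the first
occurrence of the pivot becomes the new splitter. The other equal
elements and the larger elements form its two queues.

\emph{Step} 3. The splitters of the window, including the new one, are
spread evenly over its segments by repeated halving. Every segment
receives between one and four.

\begin{example}
Ignore the buffers and let $q=4$. After the arrival of $5,2,5,8,1$, a
split with pivot $5$ gives $G_0=\langle2,1\rangle$, $p_1=5$,
$E_1=\langle5\rangle$, and $G_1=\langle8\rangle$. After four more
fives, $E_1$ is split. Then $p_1=p_2=5$, each of $E_1$ and $E_2$ has
two elements, $G_1$ is empty, and $G_2=\langle8\rangle$.
\end{example}

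A split does not change the first head of its window or any splitter
outside the window. A plain search that inspects another splitter of
the window also ends in the window. Hence homes outside the window do
not change, and Rule~3 is preserved. In particular, all waiting
occurrences of a value are in one buffer. Flushes and Step~2 keep the
order of arrival, so Rules~1 and~4 are preserved too.

Let us bound the cost of the splits. At most one non-empty buffer feeds
a given queue, and no buffer grows while we split. A queue being split
therefore has $S\le q+B$ elements. Step~2 takes $O(q)$ work, because
the mergesort takes $O(w^2)$ work per page. The pivot is at least as
large as $2^{-8}(S-B)\ge2^{-9}S$ elements, and at least as small as
that many. So both resulting $G$-queues have at most
$q'=(1-2^{-10})q$ elements. The sum $\sum_i\max\{0,|G_i|-q'\}$ grows by
at most one per flushed element, and it drops by at least $2^{-10}q$
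when a $G$-queue is split. A split of an $E$-queue leaves at least
$q/3$ elements in a queue that never changes again. Consequently, the
number of splitters never exceeds some $K=\Theta(s/q)$, which we fix in
advance with $K\ge s/q$.

Suppose that Step~1 chooses a window of height $a\ge1$ without
doubling. One of its halves is overfull. After the last spreading that
covered the window, this half had at most $(4-2a/h)2^{a-1}+1$
splitters. It has thus received at least $\max\{1,2^a/h-1\}$ new
splitters since then, counting the present one. Charging each of them
$O(h)$ per height shows that the chosen windows have total size
$O(Kw^2)$; the doublings add $O(K)$. At $O(w)$ work per cell, this is
$O(Kw^3)=O(s)$. All splits together therefore take $O(s)$ work.

To profit from runs, we compute homes faster than by plain searches.
At the start of a run of length $r$, found by looking ahead, let
$\sigma$ be the largest power of two not exceeding $\max\{1,K/r\}$, and
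set a finger $f=0$. For an element $x$ of the run we use the first
applicable case.

\emph{Case} 1. The previous insertion caused a split. We perform the
plain search. This costs $O(Kw)=O(s)$ over the pass.

\emph{Case} 2. The previous element of the run, of which we keep a
copy, equals $x$. The home is the same as before.

\emph{Case} 3. Otherwise $e_f<x$. We increase $f$ by $\sigma$ as long
as $e_{f+\sigma}\le x$. If some of the heads passed equal $x$, the home
is the one among them whose index is divisible by the highest power of
two. If none does, the plain search would reach the range between $f$
and $f+\sigma$, and we continue it from there.

When a split rearranges a window that contains segment $f$, we set $f$
to the first segment of the window. This is again a multiple of
$\sigma$, and its head is at most the old $e_f$. The finger advances
$K/\sigma=O(r)$ times per run, plus at most once for each segment in a
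rearranged window. So all finger movements cost $O(s)$, and it remains
to count the binary-search steps in Case~3. We add them to the values
$\Phi(G_i)$ at the end of the pass, when all buffers have been flushed.

First let $\Phi=V$. Suppose that $x$ is the $j$th occurrence of its
value and that $c$ splitters equal $x$. Rules~1--3 give
\begin{equation}\label{eq:copies}
j\le2q(c+1).
\end{equation}
At least $\lfloor c/4\rfloor$ heads equal $x$, and they stay in the
range of a binary search until it stops. The number of steps is thus at
most
\[
\lg\frac{K}{c+1}+O(1)\le\lg\frac{s}{\max\{j,q\}}+O(1).
\]
Consider a value with $\mu$ occurrences. If $\mu>q$, it ends in no
$G_i$, and by (\ref{eq:occ}) its searches cost
$\mu\lg(s/\mu)+O(\mu)$. If $\mu\le q$, its searches cost
$\mu\lg(s/q)+O(\mu)$. It then lies entirely in one $G_i$ or in none, so
it contributes at most $\mu\lg(q/\mu)$ to $\sum_iV(G_i)$. In both cases
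the sum is at most $\mu\lg(s/\mu)+O(\mu)$.

Next let $\Phi=R$. The searches for a run of length $r$ cost at most
$r\lg(\max\{K,r\}/r)+O(r)$. The run meets at most $k=\min\{K,r\}$ of
the queues $G_i$, each in a contiguous non-decreasing piece. Let these
pieces have $r'\le r$ elements in total. By concavity, and since
$qk\ge r$, they contribute at most
\[
r'\lg(qk/r')\le r\lg(qk/r)+r
\]
to $\sum_iR(G_i)$. The sum of the two costs is at most
$r\lg(qK/r)+O(r)=r\lg(s/r)+O(r)$. For both choices of $\Phi$, finding
the homes therefore takes at most $\Phi(X)-\sum_i\Phi(G_i)+O(s)$
comparisons.

When $\Phi(X)/s$ is small, a slow read for every element would be too
expensive. We avoid most of these reads in two ways. First, consider
the heads that a plain search can inspect in its first
$\lfloor\frac12\lg w\rfloor$ steps. We keep their counters, which take
$O(\sqrt w\lg w)$ bits, in machine words instead of slow memory. This
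set of cells changes only at a doubling, when all buffers are empty. If
$x$ is the $j$th occurrence of its value and $j\ge s/w^{1/4}$, then by
(\ref{eq:copies}) and $K\ge w$ there are $\Omega(K/w^{1/4})$ heads
equal to $x$. Its plain search stops within $\frac14\lg w+O(1)$ steps,
so no slow read occurs. Every slow read thus has
$\lg(s/j)>\frac14\lg w$. By (\ref{eq:occ}), there are
$O((V(X)+s)/\lg w)$ of them.

Second, we remember the lowest $\lg b_1$ bits of the counter used last,
until the next split. The runs shorter than $s/w$ contain at most
$R(X)/\lg w$ elements, and there are at most $w$ other runs. Suppose
that consecutive elements $x\le x'$ of a run use different buffers,
with no split between them. Then $x<x'$, and the value of some splitter
lies in $[x,x']$. This happens at most $2K$ times per run. The long
runs therefore cause $O(Kw)$ slow reads, and the total is
$O((R(X)+s)/\lg w)$.

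Put $y=\Phi(X)/s+1$. We have shown that the slow reads cost
\[
O\bigl(s\cdot\min\{1,\,y/\lg w\}\cdot\lgt(\lg w)\bigr)
=O(s\lgt y)=O(\Psi(X))
\]
comparisons. The first equality uses monotonicity if $y\ge\lg w$, and
concavity otherwise. Every step of the pass takes time proportional to
the cost charged for it.

\begin{lemma}\label{lem:pass}
A pass distributes a queue $X$ of length $s>w^5$ into a directory that
obeys Rules 1--4 and has no waiting elements. It performs at most
$\Phi(X)-\sum_i\Phi(G_i)+O(\Psi(X))$ comparisons and $O(ts)$ moves, and
it takes $O(\Phi(X)+ts)$ time.
\end{lemma}

To sort a queue of more than $w^5$ elements, we perform a pass and then
visit the splitters in order. For each $i$, we append $p_i$ (if $i>0$)
and $E_i$ to a global output queue, and sort $G_i$ recursively. A queue
of at most $w^5$ elements is moved to a contiguous part of the
workspace, sorted by the inner sorter, and appended to the output. By
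Rules~1 and~4, the output is stably sorted.

Since $m\le D^{25}$, the recursion has constant depth. Each depth has
its own directory. The directories, their buffers, and the area for the
inner sorter take $O(\sqrt D\,B)+w^5\le D/2$ workspace cells. Creating
and traversing a directory takes $O(Kw)=O(s)$ work. The terms $\Phi$ in
Lemma~\ref{lem:pass} telescope, and by Lemma~\ref{lem:sum} the terms
$\Psi$ at one depth sum to at most that of the whole stretch.

Finally, we move the last $m\bmod B$ elements of the output to the end
of the stretch, and swap its full pages into their places one by one.
This takes $O(m)$ work and returns all fillers to the workspace. We
have used $O((m+D)/w^2+\sqrt D\,w)$ bits of slow memory, which is
$O(n/\ell^2)$ because $w\ge(\lg m)/25$.

\begin{lemma}\label{lem:engine}
Given the three resources, a stretch $X$ of length $m\le D^{25}$ can be
sorted stably with $\Phi(X)+O(\Psi(X)+D)$ comparisons and $O(tm+D)$
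moves, in $O(\Phi(X)+tm+D)$ time. The procedure uses $O(1)$ words and
$O(n/\ell^2)$ bits of slow memory. The fillers end in the workspace, in
some order.
\end{lemma}

\section{Stable Sorting: Assembling the Parts}
\label{sec:final}

The resources must be taken from the input without losing the order of
equal elements. This causes four complications.

\emph{Complication} 1. The slow memory needs $P$ pairs of unequal
elements, and almost all elements may be equal. We set aside the first
$g$ cells as the \emph{small workspace}, and sort the next $3P$
elements by Fact~\ref{fact:merge} with $O(n)$ work. If the $P$th of
these is smaller than the $(2P+1)$st, we pair the $i$th with the
$(2P+i)$th for $i=1,\ldots,P$.

Otherwise the middle $P$ elements have the same value $z$. By
Fact~\ref{fact:partition}, we partition the rest of the array into the
elements smaller than, equal to, and larger than $z$. If both outer
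parts are shorter than $P$, Fact~\ref{fact:merge} finishes the sorting
with $O(n)$ work. If not, we pair the first $P$ elements of a long
outer part with the $P$ copies of $z$.

In either case the initial order within each pair is known. It stands
for $0$, and the swapped pair stands for $1$. What remains of the array
consists of $O(1)$ \emph{main stretches}, which are disjoint
subsequences of the input.

\emph{Complication} 2. Lemma~\ref{lem:engine} permutes the fillers,
and some of them may be equal. With the small workspace we can record
the permutation. Here $D=g$ and $m\le g^{25}$, so the positions of all
fillers take $O(g\lg\ell)$ bits and fit into $O(1)$ words. When cells
$i$ and $j$ are swapped, we replace a field equal to $i$ by $j$ and
vice versa. Comparing all fields in parallel \cite{FW93}, this takes
constant time. At the end, $g$ swaps restore the original order.

As $w^5\le g$ for this workspace, Lemma~\ref{lem:word} provides the
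inner sorter. We also use it directly when $m\le g$. Thus every stretch
$X$ of length at most $g^{25}$ can be sorted stably with
$\Phi(X)+O(\Psi(X))$ comparisons and $O(t|X|)$ moves. Since
$\ell^5\le g^{25}$, this procedure is in turn an inner sorter for every
larger workspace. It uses its own part of the slow memory.

\emph{Complication} 3. A larger workspace should consist of distinct
elements. Searching the input for $D$ distinct values could cost about
$n\lg D$ comparisons, which we cannot spare. We let the sorting itself
find them.

We cut a main stretch into \emph{chunks} from left to right, and sort
each chunk when we reach it. At first the chunk length is
$m=\ell^{12}\le g^{25}$, and we use the small workspace. After sorting
a chunk other than the last, we count its distinct values in one scan.
If there are fewer than $\sqrt m$, the chunk is \emph{poor}, and we
continue with the same length and workspace.

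Otherwise the chunk is \emph{rich}. By rotations, we bring the first
occurrences of $D=\sqrt m$ different values to its front. These cells
become the new workspace. However they are permuted later, equal
elements of the chunk remain in their original order. If $m<n^{1/4}$,
the next chunks have length $m^2=D^4$. If $m\ge n^{1/4}$, all the rest
of the stretch is the last chunk, and its length is at most $n\le D^8$.
In both cases Lemma~\ref{lem:engine} applies.

Every rich chunk is shorter than $\sqrt n$, and their lengths grow by
squaring. So they contain $O(\sqrt n)$ elements in total, and the
rotations take $O(n^{3/4})$ work. The terms $O(D)$ of
Lemma~\ref{lem:engine} sum to $O(n)$, because only a last chunk can be
shorter than its workspace.

\emph{Complication} 4. There may be many poor chunks, and they have to
be combined. Consider the part of a main stretch before its last chunk,
and cut it into \emph{pieces}, that is, maximal stretches of equal
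elements. A poor chunk of length $m$ meets fewer than
$\sqrt m\le m/\ell^6$ pieces. Hence there are $N=O(n/\ell^6)$ pieces,
including those of the rich chunks. We mergesort their descriptions in
slow memory by value and position, with $O(N\ell^2)$ work. Prefix sums
then give the destination of every piece.

To move the pieces, divide the part into aligned \emph{blocks} of
$b=\ell^3$ cells. Consider a piece of length at least $b$ that starts
at position $u$ and has destination $u'$. We rotate it cyclically to
the right by $(u'-u)\bmod b$. Each element that did not wrap around is
now at a position congruent to its destination modulo $b$. A full block
that consists of such elements of one piece is \emph{good}: it only has
to be moved to another block as a whole. The elements outside the good
blocks are \emph{loose}, and a piece has fewer than $3b$ of them.

In slow memory we store, for a good block, its destination, and for any
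other block, a pointer to a table of the destinations of its elements.
This takes $O((n/b+bN)\ell)=O(n/\ell^2)$ bits. We visit the block
positions in order. While the current position holds a misplaced good
block, we swap that block, and its entry, with the one at its
destination. Each swap puts a good block into its final place. The
loose elements are then placed in the same way, one at a time, at
$O(\ell)$ work each. The part is now stably sorted, and the total work
is $O(n)$. We merge it with the last chunk by Fact~\ref{fact:merge}.

We can now prove Theorem~\ref{thm:main}. The algorithm creates the slow
memory and sorts each main stretch as described. It then resets all
bits to $0$, which restores the paired elements to their positions. The
stretches that were set aside have length $O(P)$ and are sorted by
Fact~\ref{fact:merge}. At this point the array consists of $O(1)$
sorted stretches, and equal elements are in their input order.
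Merging adjacent stretches by Fact~\ref{fact:merge} completes a stable
sort. The nesting depth of all procedures is constant, so $O(1)$ words
and element cells suffice.

Apart from sorting the chunks, we have spent $O(n)$ work. The chunks
are disjoint subsequences of the input $A$. By Lemmas~\ref{lem:sum}
and~\ref{lem:engine}, they cost $\Phi(A)+O(\Psi(A))$ comparisons,
$O(tn)$ moves, and $O(\Phi(A)+tn)$ time. These bounds hold for both
$\Phi=V$ and $\Phi=R$, and the smaller one gives the first claim.

For two-way comparisons, we use ordinary stable binary insertion on the
packed array in Lemma~\ref{lem:word}. In a pass, we define the home of
$x$ to be the last splitter that is at most $x$. We find it by a full
binary search, and select the buffer by one more comparison. A new
splitter directly follows a splitter of the chosen window, so homes
outside the window again do not change, and Rules~1--4 hold as before.
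Every other three-way comparison belongs to an $O(\cdot)$ term and is
replaced by two two-way comparisons. Even with a slow read for every
element, a pass makes $s\lg(s/q)+O(s\lgt n)$ comparisons and leaves
subproblems of length at most $q$. These costs telescope to
$n\lg n+O(n\lgt n)$, which proves the second claim.

\section{Conclusions}

We have given a deterministic sorting algorithm that 1)~is stable,
2)~works in-place, 3)~performs $O(n)$ element moves, and 4)~performs
$nH+O(n\lgt H)$ element comparisons for any fixed $t$. The first three
requirements thus cost nothing in the leading term of the classical
bounds $n\lg n$, $nH_v$, and $nH_r$.

Two observations carry most of the construction. If equal elements are
allowed to become splitters, a single pointer-free search adapts to
both multiplicities and runs. Moreover, distinct elements need not be
sought in advance: a sorted chunk either supplies them, or has so few
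values that it can be moved in blocks.

With $t=\lg^* n$, Theorem~\ref{thm:main} gives $nH+O(n)$ comparisons
and $O(n\lg^* n)$ moves. Whether a deterministic algorithm can make the
additive term and the number of moves linear at the same time remains
open, even for distinct elements.

\end{document}
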